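\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumitem}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Fc}{\mathcal F}
\newcommand{\GK}{\operatorname{GKdim}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\ep}{\varepsilon}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{example}[theorem]{Example}
\newtheorem{step}{Step}

\begin{document}

\title[Fusion rings of non-integer degree]{Fusion rings of polynomial growth and non-integer degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Gelfand--Kirillov dimension of an affine cosemisimple Hopf algebra is the growth degree of its fusion ring. We show that the integrality of this degree, known for groups by the theorems of Gromov and Bass--Guivarc'h, fails for fusion rings. Every real number $\delta\ge 3$ is the growth degree of a singly generated commutative fusion ring with integer dimensions. Oscillating growth and growth $\exp(n^\alpha)$, $0<\alpha<1$, also occur.

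We give a basis, the multiplication and the exact growth function of these rings. We do not construct Hopf algebras with these fusion rules.
\end{abstract}

\maketitle

\section{Introduction}

The Gelfand--Kirillov dimension, $\GK$ for short, of an affine algebra can be any real number $\ge 2$. Hopf algebras appear to be much more rigid. A finitely generated group of polynomial growth is virtually nilpotent by Gromov's theorem \cite{Gr}, and then its group algebra has integer $\GK$ by the formula of Bass and Guivarc'h \cite{Ba,Gu}. Zhuang proved integrality for connected Hopf algebras in characteristic zero, and asked whether a Hopf algebra can have finite non-integer $\GK$ \cite{Zh}. See \cite{Br} for a recent account of the main families of examples.

For cosemisimple Hopf algebras the invariant is combinatorial. Over an algebraically closed field, the Grothendieck ring of finite-dimensional comodules is a \emph{fusion ring}, possibly of infinite rank. The growth of the Hopf algebra is obtained by adding the squared dimensions of the simple comodules in a ball of this ring. This point of view was developed by Banica and Vergnioux \cite{BV} and by D'Andrea, Pinzari and Rossi \cite{DPR} for compact quantum groups, and by Chirvasitu, Walton and Wang \cite{CWW} in the algebraic setting.

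The fusion rings whose basis elements all have dimension one are the group rings, so Gromov's theorem is a statement about a class of fusion rings. If we keep from a cosemisimple Hopf algebra only the data that determine its growth, then Zhuang's question takes the following form.

\begin{question}\label{q:main}
Is the degree of a finitely generated fusion ring of polynomial growth always an integer?
\end{question}

A positive answer would give integrality for all affine cosemisimple Hopf algebras, including those of compact matrix quantum groups. The closest negative result that we know concerns hypergroups, whose structure constants are allowed to be real. The ultraspherical polynomials of parameter $\lambda\ge 0$ define a hypergroup of growth $n^{2\lambda+1}$, see \cite{BH}. These are not fusion rings for $\lambda\neq 0,1$: in the orthonormal basis, the coefficients of the three-term recurrence converge without being eventually constant, so they cannot all be integers. The difficulty in Question \ref{q:main} is thus that multiplicities are integers.

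We answer the question in the negative. Below, $\gamma$ is the growth function and $p$ is the return probability, both recalled in \S\ref{subsec:fusion}.

\begin{theorem}\label{thm:main}
Each of the following is realized by a commutative fusion ring that has an integer-valued dimension function and is generated by one self-dual basis element.
\begin{enumerate}[leftmargin=*,label=\rm{(\roman*)}]
\item\label{item:power} For any real $\delta\ge 3$: $\gamma(n)\asymp n^{\delta}$ and $p(n)\asymp n^{-\delta/2}$.
\item\label{item:general} For any non-decreasing $f:\N\to[1,\infty)$ such that $f(n)^{1/n}$ is non-increasing: $\gamma(n)\sim n^3f(n)$.
\item\label{item:osc} For any $3\le\alpha<\beta\le\infty$:
\[
\liminf_{n\to\infty}\frac{\log\gamma(n)}{\log n}=\alpha,\qquad
\limsup_{n\to\infty}\frac{\log\gamma(n)}{\log n}=\beta.
\]
\end{enumerate}
Moreover, the ring can be chosen so that $1$ is its only invertible basis element.
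\end{theorem}

Part \ref{item:general} covers $n^3\log n$ and $\exp(n^\alpha)$ for all $0<\alpha<1$. Hence the analogue for fusion rings of Grigorchuk's gap conjecture \cite{Gri} is false. By \ref{item:osc}, a polynomial bound at infinitely many radii does not imply polynomial growth, although it does for groups \cite{DW}.

The theorem falls short of Zhuang's question itself. We do not claim, nor expect, that the rings below come from Hopf algebras. What follows is that a proof of integrality in the cosemisimple case must use more than the axioms of a fusion ring, even when the fusion rules are commutative. We also leave open whether non-integer degrees smaller than $3$ occur.

\begin{proof}
The rings are those of Theorem \ref{thm:ring}. Part \ref{item:general} is Proposition \ref{prop:prescribed}, part \ref{item:osc} is Proposition \ref{prop:osc}, and part \ref{item:power} is Proposition \ref{prop:return}. For the last claim, take as $F$ the character ring of $A_5\times A_5$. This group is perfect, so by Theorem \ref{thm:ring} \ref{item:dim} only the unit has dimension one.
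\end{proof}

The construction combines two known devices. One is the truncation of the Clebsch--Gordan rule that defines the Verlinde rings of $SU(2)$ \cite{V}. The other is to let basis elements absorb a finite subring, as in near-group rings \cite{Si} and in joins of hypergroups \cite{J}. We glue infinitely many truncations along an increasing chain of finite subrings. A single element then generates the whole chain, at a speed that we can prescribe.

\medbreak

Section \ref{sec:prelim} contains the definitions and two elementary computations. In Section \ref{sec:rings} we build the rings and find when their structure constants are integers. Growth and return probabilities are determined in Section \ref{sec:growth}.

\section{Preliminaries}\label{sec:prelim}

Our general references for fusion rings are \cite[Chapter 3]{EGNO}, where those of arbitrary rank are called unital based rings, and \cite{HI}.

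\subsection*{Notations}
We put $\N=\{1,2,\dots\}$ and $\N_0=\N\cup\{0\}$. For positive functions $u,v$ on $\N$, we write $u\asymp v$ if $u/v$ and $v/u$ are bounded. We write $u\sim v$ if there is $C\in\N$ with $u(n)\le Cv(Cn)$ and $v(n)\le Cu(Cn)$ for all $n$.

\subsection{Fusion rings and their growth}\label{subsec:fusion}

A \emph{fusion ring} is a ring $R$ with a $\Z$-basis $B\ni 1$ and an involution $y\mapsto\bar y$ of $B$ such that:
\begin{itemize}[leftmargin=*]
\item the structure constants in the basis $B$ lie in $\N_0$;
\item the involution extends to an anti-automorphism of $R$;
\item $\tau(yz)=\delta_{z,\bar y}$ for $y,z\in B$, where $\tau$ is the coefficient of $1$.
\end{itemize}
A \emph{dimension function} is a ring map $d:R\to\R$ with $d(y)=d(\bar y)>0$ for $y\in B$. Then $d(y)\ge 1$, because $1$ occurs in $y\bar y$.

A non-negative integral combination $X=\bar X$ of basis elements \emph{generates} $R$ if each $y\in B$ occurs in some power of $X$. Let $B_n$ be the set of basis elements occurring in $1,X,\dots,X^n$. The \emph{growth function} and the \emph{return probability} are
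\[
\gamma(n)=\sum_{y\in B_n}d(y)^2,\qquad p(n)=\frac{\tau(X^{2n})}{d(X)^{2n}}.
\]
Up to $\sim$, the function $\gamma$ does not depend on $X$. The \emph{degree} of $R$ is $\limsup_n\log\gamma(n)/\log n$.

Suppose that $R$ comes from a cosemisimple Hopf algebra $H$ over an algebraically closed field. Let $V\subseteq H$ be spanned by $1$ and the matrix coefficients of $X$. Then $V^n$ is the sum of the simple subcoalgebras indexed by $B_n$. Thus $\dim V^n=\gamma(n)$, and the degree of $R$ is $\GK H$.

The next standard fact, cf.\ \cite{HI}, shows that our exponents are invariants of the fusion ring and do not come from an artificial choice of $d$.

\begin{lemma}
A finitely generated fusion ring has at most one dimension function for which $\gamma$ is subexponential.
\end{lemma}

\begin{proof}
Let $y\in B$ and write $z=(y\bar y)^k=\sum_w n_ww$. The support of $z$ lies in $B_{ck}$, with $c$ independent of $k$, and $\tau(z^2)=\sum_w n_w^2$. From $d(w)\ge1$ and the Cauchy--Schwarz inequality,
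\[
\tau(z^2)\le d(z)^2=d(y)^{4k}\le\tau(z^2)\gamma(ck).
\]
Hence $d(y)=\lim_k\tau\big((y\bar y)^{2k}\big)^{1/4k}$.
\end{proof}

\subsection{The Clebsch--Gordan rule}

Define monic polynomials $U_a\in\Z[x]$ of degree $a$ by $U_{-1}=0$, $U_0=1$ and $U_{a+1}=xU_a-U_{a-1}$. They satisfy $U_a(2)=a+1$.

A triple $(a,b,c)\in\N_0^3$ is \emph{admissible} if $a+b+c$ is even and $|a-b|\le c\le a+b$. Equivalently,
\[
s=s(a,b,c):=(a+b+c)/2
\]
is an integer and $s\ge a,b,c$. Given $a$ and $b$, sums over $c$ always run over the admissible triples. The Clebsch--Gordan rule reads
\begin{equation}\label{eq:CG}
U_aU_b=\sum_cU_c .
\end{equation}
The following identity underlies the Verlinde rule.

\begin{lemma}\label{lem:tail}
If $N>\max(a,b)$, then $\sum_{c\,:\,s(a,b,c)\ge N}U_c$ is divisible by $U_N$.
\end{lemma}

\begin{proof}
The sum is empty if $N>a+b$. Otherwise put $k=a+b-N$, so that $0\le k<N$. The sum runs over $c=N-k,N-k+2,\dots,N+k$, so it equals $U_NU_k$ by \eqref{eq:CG}.
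\end{proof}

\subsection{A chain of idempotents}\label{subsec:chain}

Fix a commutative fusion ring $F$ with finite basis $B_F$ and an integer-valued dimension function $d$ such that
\[
\sum_{v\in B_F}d(v)^2=m^2\quad\text{for an integer } m\ge2 .
\]
Examples are the group ring of $(\Z/2)^2$, with $m=2$, and the character ring of $G\times G$ for a finite group $G\neq1$, with $m=|G|$. Put $e=m^{-2}\sum_vd(v)v$. For $u,w\in B_F$, the coefficient of $w$ in $ue$ is $\tau(\bar wue)=m^{-2}d(w)d(u)$. Hence
\[
ue=d(u)e,\qquad e^2=e=\bar e,\qquad d(e)=1,\qquad\tau(e)=m^{-2}.
\]

Fix also a non-decreasing function $\varphi:\N_0\to\N_0$ with $\varphi(0)=0$, and put $\varphi(\infty)=\sup\varphi$. Let $\Fc$ be the tensor product of copies of $F\otimes\Q$ indexed by the integers $i$ with $1\le i\le\varphi(\infty)$. It has a basis of \emph{words} $w=\bigotimes_iw_i$, where $w_i\in B_F$ and almost all $w_i$ are $1$. The involution, $d$ and $\tau$ extend to $\Fc$ factor by factor.

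For $a\in\N_0$ and $a\le b\le\infty$, let $W(a,b)$ be the set of words with $w_i=1$ unless $\varphi(a)<i\le\varphi(b)$. Let $\ep_a\in\Fc$ have $e$ in the first $\varphi(a)$ places and $1$ elsewhere; in particular $\ep_0=1$. The following are immediate, for $a\le b<\infty$:
\begin{gather}
\ep_a\ep_b=\ep_b,\qquad v\ep_a=d(v)\ep_a\quad\text{for } v\in W(0,a),\label{eq:absorb}\\
\ep_b=m^{2\varphi(a)-2\varphi(b)}\sum_{v\in W(a,b)}d(v)\,v\ep_a,\label{eq:expand}\\
\sum_{v\in W(a,b)}d(v)^2=m^{2\varphi(b)-2\varphi(a)}.\label{eq:mass}
\end{gather}
Moreover, the elements $w\ep_a$, $w\in W(a,\infty)$, form a basis of $\ep_a\Fc$.

For $N\in\N$ put $\pi_N=\ep_{N-1}-\ep_N$. These are pairwise orthogonal idempotents, possibly zero, and
\begin{equation}\label{eq:pi}
\pi_N\ep_a=\begin{cases}\pi_N,&a<N,\\0,&a\ge N,\end{cases}
\qquad\qquad \ep_a-\ep_b=\sum_{a<N\le b}\pi_N .
\end{equation}

\section{Fusion rings glued from truncations}\label{sec:rings}

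We keep $F$ and $\varphi$ as in \S\ref{subsec:chain}. Let $I$ be the ideal of $\Fc[x]$ generated by the elements $\pi_NU_N$, $N\in\N$. In the commutative $\Q$-algebra $A=\Fc[x]/I$ we consider
\[
y_{a,w}=m^{\varphi(a)}\,w\,\ep_aU_a,\qquad a\in\N_0,\quad w\in W(a,\infty).
\]
Let $R_\varphi$ be their $\Z$-span.

\begin{theorem}\label{thm:ring}
Assume that
\begin{equation}\label{eq:condition}
\varphi(a)+\varphi(b)+\varphi(c)\ge2\varphi\big(s(a,b,c)\big)\quad\text{for all admissible }(a,b,c).
\end{equation}
\begin{enumerate}[leftmargin=*,label=\rm{(\alph*)}]
\item\label{item:fusion} $R_\varphi$ is a commutative fusion ring with basis $\{y_{a,w}\}$, unit $y_{0,1}$ and involution $\overline{y_{a,w}}=y_{a,\bar w}$.
\item\label{item:dim} It has a dimension function given by $d(y_{a,w})=(a+1)\,m^{\varphi(a)}d(w)$.
\item\label{item:balls} It is generated by $X=y_{1,1}$, and
\[
B_n=\big\{y_{a,w}:\ 0\le a\le n,\ \ w\in W\big(a,\lfloor (n+a)/2\rfloor\big)\big\}.
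\]
\end{enumerate}
\end{theorem}

\begin{proof}
Associativity and commutativity are inherited from $A$. The rest takes four steps, and \eqref{eq:condition} enters only in the third.

\begin{step}\label{step:basis}
The $y_{a,w}$ form a $\Q$-basis of $A$.
\end{step}

Let $L=\bigoplus_a\ep_a\Fc\,U_a\subseteq\Fc[x]$. We have to show that $\Fc[x]=L\oplus I$. For $z\in\Fc$, \eqref{eq:pi} gives
\[
zU_a=z\ep_aU_a+\sum_{1\le N\le a}z\pi_NU_a .
\]
Modulo $I$, the polynomial $U_a$ in the $N$-th summand can be replaced by its remainder on division by $U_N$. This remainder is a combination of the $U_c$ with $c<N$, and $z\pi_N\in\ep_c\Fc$ for such $c$. Hence $\Fc[x]=L+I$.

Now let $P\in L\cap I$. As $P\in L$, the polynomial $\pi_NP$ has degree less than $N$ by \eqref{eq:pi}. As $P\in I$ and the idempotents are orthogonal, $\pi_NP$ is a multiple of the monic polynomial $U_N$. So $\pi_NP=0$ for all $N$. Every element of $I$ is the finite sum of its components $\pi_NP$, whence $P=0$.

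\begin{step}\label{step:product}
The following holds in $A$:
\begin{equation}\label{eq:product}
(\ep_aU_a)(\ep_bU_b)=\sum_c\ep_{s(a,b,c)}\,U_c .
\end{equation}
\end{step}

Put $M=\max(a,b)$. By \eqref{eq:CG} and \eqref{eq:absorb}, the left-hand side is $\sum_c\ep_MU_c$. Since $s(a,b,c)\ge M$, the difference of the two sides is
\[
\sum_c\ \sum_{M<N\le s(a,b,c)}\pi_NU_c=\sum_{N>M}\pi_N\sum_{c\,:\,s(a,b,c)\ge N}U_c .
\]
This lies in $I$ by Lemma \ref{lem:tail}.

\begin{step}
Proof of \ref{item:fusion} and \ref{item:dim}.
\end{step}

Fix $y_{a,w}$ and $y_{b,w'}$. For each admissible $(a,b,c)$, with $s=s(a,b,c)$, write
\[
ww'\ep_s=\sum_{z\in W(s,\infty)}n_{c,z}\,z\ep_s .
\]
Here $n_{c,z}\in\N_0$. Indeed, $ww'$ is a non-negative integral combination of words, and by \eqref{eq:absorb} the first $\varphi(s)$ letters of a word act on $\ep_s$ by their integer dimensions. We multiply \eqref{eq:product} by $m^{\varphi(a)+\varphi(b)}ww'$ and express $\ep_s$ through $\ep_c$ by \eqref{eq:expand}. This gives
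\begin{equation}\label{eq:table}
y_{a,w}\,y_{b,w'}=\sum_c m^{\varphi(a)+\varphi(b)+\varphi(c)-2\varphi(s)}
\sum_{\substack{v\in W(c,s)\\ z\in W(s,\infty)}}n_{c,z}\,d(v)\;y_{c,vz}.
\end{equation}
By \eqref{eq:condition}, all the coefficients lie in $\N_0$.

The involution of $\Fc$ fixes every $\ep_a$. Extended by $\bar x=x$, it preserves $I$ and induces an automorphism of $A$ that sends $y_{a,w}$ to $y_{a,\bar w}$.

If $z_c\in\ep_c\Fc$, then the coefficient of the unit in $\sum z_cU_c$ is $\tau(z_0)$. The triple $(a,b,0)$ is admissible only for $a=b$, and then $s=a$. So \eqref{eq:product} yields
\[
\tau(y_{a,w}\,y_{b,w'})=\delta_{a,b}\,m^{2\varphi(a)}\,\tau(ww'\ep_a)=\delta_{a,b}\,\delta_{w',\bar w},
\]
because $\tau(\ep_a)=m^{-2\varphi(a)}$, and $ww'$ involves only the places beyond $\varphi(a)$. This proves \ref{item:fusion}.

Extend $d$ to $\Fc[x]$ by $d(x)=2$. Since $d(\ep_a)=1$ for all $a$, it kills every $\pi_N$ and factors through $A$. Now \ref{item:dim} follows from $U_a(2)=a+1$.

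\begin{step}
Proof of \ref{item:balls}.
\end{step}

As a particular case of \eqref{eq:product},
\begin{equation}\label{eq:X}
(\ep_1U_1)(\ep_aU_a)=\ep_{a+1}U_{a+1}+\ep_aU_{a-1}.
\end{equation}
Thus the basis elements occurring in $Xy_{a,w}$ are exactly the following:
\begin{itemize}[leftmargin=*]
\item $y_{a+1,w^+}$, where $w^+$ is obtained from $w$ by putting $1$ in the places $\varphi(a)<i\le\varphi(a+1)$;
\item if $a\ge1$, all the $y_{a-1,vw}$ with $v\in W(a-1,a)$.
\end{itemize}
Call $a$ the \emph{level} of $y_{a,w}$. The set $B_n$ consists of the elements reached from $y_{0,1}$ in at most $n$ such moves. If a sequence of moves ends at $y_{a,w}$ and its highest level is $h$, then it has at least $2h-a$ moves and $w\in W(a,h)$. Conversely, let $w\in W(a,h)$. We reach $y_{a,w}$ in $2h-a$ moves by going up to $y_{h,1}$ and inserting the letters of $w$ on the way down. This gives the description of $B_n$. Every word of $W(a,\infty)$ lies in $W(a,h)$ for some finite $h$, so $X$ generates $R_\varphi$.
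\end{proof}

\section{Growth and return probabilities}\label{sec:growth}

\subsection{The growth function}

Assume that $\varphi$ satisfies \eqref{eq:condition}. By Theorem \ref{thm:ring} \ref{item:dim}, \ref{item:balls} and \eqref{eq:mass}, the growth function of $R_\varphi$ is exactly
\begin{equation}\label{eq:growth}
\gamma(n)=\sum_{a=0}^n(a+1)^2\,m^{2\varphi(\lfloor(n+a)/2\rfloor)} .
\end{equation}
It remains to see that \eqref{eq:condition} has many solutions.

\begin{prop}\label{prop:prescribed}
Let $f:\N\to[1,\infty)$ be non-decreasing, with $f(n)^{1/n}$ non-increasing. Then
\begin{equation}\label{eq:phi}
\varphi(0)=0,\qquad\varphi(n)=\big\lceil\log_{m^2}f(n)\big\rceil+1\quad(n\ge1)
\end{equation}
satisfies \eqref{eq:condition}, and $R_\varphi$ has growth $\gamma(n)\sim n^3f(n)$.
\end{prop}

\begin{proof}
Clearly $\varphi$ is non-decreasing. Let $(a,b,c)$ be admissible. If one entry is $0$, then the other two equal $s$, and \eqref{eq:condition} is an equality.

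Otherwise put $\psi=\log_{m^2}f$. As $\psi(n)/n$ is non-increasing and $a,b,c\le s$,
\[
\psi(a)+\psi(b)+\psi(c)\ge\frac{a+b+c}{s}\,\psi(s)=2\psi(s).
\]
Since $\psi+1\le\varphi<\psi+2$ on $\N$, we get
\[
\varphi(a)+\varphi(b)+\varphi(c)\ge2\psi(s)+3>2\varphi(s)-1 .
\]
Both ends are integers, so \eqref{eq:condition} holds.

Finally, $m^2f(n)\le m^{2\varphi(n)}\le m^4f(n)$ for $n\ge1$. Hence \eqref{eq:growth} gives
\begin{equation}\label{eq:bounds}
\tfrac13(n+1)^3f(\lfloor n/2\rfloor)\le\gamma(n)\le m^4(n+1)^3f(n),\qquad n\ge2,
\end{equation}
which proves the last claim.
\end{proof}

\begin{example}
Let $F$ be the group ring of $(\Z/2)^2$ and $f(n)=\sqrt{n+1}$. For $n\ge 1$, $\varphi(n)$ is one more than the number of hexadecimal digits of $n$. Write $y_a=y_{a,1}$. The generator $X$ has dimension $8$, and \eqref{eq:table} gives
\begin{align*}
X^2&=\sum_{v\in W(0,1)}v+4y_2, &
Xy_a&=4y_{a-1}+4y_{a+1}\quad(2\le a\le14),\\
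Xy_{15}&=4y_{14}+2y_{16}, &
Xy_{16}&=2\sum_{v\in W(15,16)}y_{15,v}+4y_{17},
\end{align*}
where $|W(0,1)|=16$ and $|W(15,16)|=4$. The same branching recurs at each higher power of $16$, and $\gamma(n)\asymp n^{7/2}$.
\end{example}

\begin{prop}\label{prop:osc}
Let $3\le\alpha<\beta\le\infty$. There is $\varphi$ satisfying \eqref{eq:condition} such that $\log\gamma(n)/\log n$ has lower limit $\alpha$ and upper limit $\beta$.
\end{prop}

\begin{proof}
Choose positive real numbers $\alpha_k$ decreasing to $\alpha-3$ and $\beta_k$ increasing to $\beta-3$, with $\alpha_1<\beta_1$. We define a continuous function $h$ on $[0,\infty)$. It equals $\beta_1$ on $[0,1]$. From there on, for $k=1,2,\dots$ in turn, it stays constant until $h(t)/t=\alpha_k$, and then follows $h'=h$ until $h(t)/t=\beta_{k+1}$.

Each phase ends in finite time, and $h(t)/t$ is monotone during it. Each constant phase multiplies $t$ by at least $\beta_1/\alpha_1$, so the phases cover $[1,\infty)$. Thus $h(t)/t$ has lower limit $\alpha-3$ and upper limit $\beta-3$.

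The function $h$ is non-decreasing and $h(t)\exp(-t)$ is non-increasing. So Proposition \ref{prop:prescribed} applies to $f(n)=\exp h(\log n)$. Moreover
\[
h(\log n)\le h(\log(n+1))\le(1+1/n)\,h(\log n),
\]
so $\log f(n)/\log n$ has the same lower and upper limits as $h(t)/t$. We conclude by \eqref{eq:bounds}.
\end{proof}

\subsection{Return probabilities}

Banica and Vergnioux \cite{BV} relate growth of order $n^\delta$ to return probabilities of order $n^{-\delta/2}$. We check that our rings obey this relation, so the spectral exponent need not be an integer either.

A \emph{path} is a sequence in $\N_0$ that starts at $0$ and has steps $\pm1$. Its \emph{height} $\hgt$ is its largest entry. Let $D_n$ be the set of paths with $2n$ steps that end at $0$.

\begin{prop}\label{prop:return}
Let $\delta\ge3$, and define $\varphi$ by \eqref{eq:phi} with $f(n)=(n+1)^{\delta-3}$. Then $R_\varphi$ satisfies $\gamma(n)\asymp n^\delta$ and $p(n)\asymp n^{-\delta/2}$.
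\end{prop}

\begin{proof}
Since $\log(n+1)/n$ decreases, Proposition \ref{prop:prescribed} applies, and \eqref{eq:bounds} gives $\gamma(n)\asymp n^\delta$.

By \eqref{eq:X}, \eqref{eq:absorb} and induction on $k$,
\[
(\ep_1U_1)^k=\sum_\omega\ep_{\hgt\omega}\,U_{\omega_k},
\]
where $\omega=(\omega_0,\dots,\omega_k)$ runs over the paths with $k$ steps. As $X/d(X)=\ep_1U_1/2$ and $\tau(\ep_h)=m^{-2\varphi(h)}\asymp h^{3-\delta}$, it follows that
\begin{equation}\label{eq:dyck}
p(n)=4^{-n}\sum_{\omega\in D_n}m^{-2\varphi(\hgt\omega)}\asymp4^{-n}\sum_{\omega\in D_n}(\hgt\omega)^{3-\delta}.
\end{equation}
If $\delta=3$ we are done, because $|D_n|$ is the Catalan number and $4^{-n}|D_n|\asymp n^{-3/2}$. So let $\delta>3$. In what follows $c$ and $C$ are positive constants, independent of $n$ and $N$, which may change from line to line.

Put $q_n(N)=4^{-n}\,|\{\omega\in D_n:\hgt\omega<N\}|$. Diagonalizing the path graph with $N$ vertices gives the classical formula, see \cite{BKR},
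\[
q_n(N)=\frac2{N+1}\sum_{k=1}^N\sin^2\theta_k\,\cos^{2n}\theta_k,\qquad\theta_k=\frac{k\pi}{N+1}.
\]

For the lower bound take $N=\lceil\sqrt n\,\rceil+2$. Then $\theta_1\le\pi/4$ and $n\theta_1^2\le\pi^2$, so the term $k=1$ shows that $q_n(N)\ge cN^{-3}$. By \eqref{eq:dyck},
\[
p(n)\ge cN^{3-\delta}q_n(N)\ge cn^{-\delta/2}.
\]

For the upper bound, use the symmetry $k\mapsto N+1-k$, and the inequalities $\sin\theta\le\theta$ and $\cos\theta\le\exp(-\theta^2/2)$ on $[0,\pi/2]$. With $t=\pi^2n/(N+1)^2$ they give
\[
q_n(N)\le\frac{4\pi^2}{(N+1)^3}\exp(-t/2)\sum_{k\ge1}k^2\exp(-tk^2/2)
\le Cn^{-3/2}\exp(-cn/N^2),
\]
since the last sum is at most $Ct^{-3/2}$ for all $t>0$. Group the paths in \eqref{eq:dyck} according to $2^j\le\hgt\omega<2^{j+1}$, and put $r_j=2^j/\sqrt n$. Then
\[
p(n)\le C\sum_{j\ge0}2^{j(3-\delta)}q_n(2^{j+1})
\le Cn^{-\delta/2}\sum_{j\ge0}r_j^{\,3-\delta}\exp(-c/r_j^2).
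\]
The last summand is at most $r_j^{3-\delta}$ if $r_j\ge1$, and at most $Cr_j$ if $r_j<1$. Both series are geometric, so the sum is bounded independently of $n$.
\end{proof}

\begin{thebibliography}{EGNO}

\bibitem[BV]{BV} T. Banica and R. Vergnioux, \emph{Growth estimates for discrete quantum groups}, Infin. Dimens. Anal. Quantum Probab. Relat. Top. \textbf{12} (2009).

\bibitem[Ba]{Ba} H. Bass, \emph{The degree of polynomial growth of finitely generated nilpotent groups}, Proc. London Math. Soc. (3) \textbf{25} (1972).

\bibitem[BH]{BH} W. R. Bloom and H. Heyer, \emph{Harmonic analysis of probability measures on hypergroups}, de Gruyter, 1995.

\bibitem[Br]{Br} K. A. Brown, \emph{Report on AS-Gorenstein Hopf algebras}, arXiv:2605.00774.

\bibitem[BKR]{BKR} N. G. de Bruijn, D. E. Knuth and S. O. Rice, \emph{The average height of planted plane trees}, in: Graph theory and computing, Academic Press, 1972.

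\bibitem[CWW]{CWW} A. Chirvasitu, C. Walton and X. Wang, \emph{Gelfand--Kirillov dimension of cosemisimple Hopf algebras}, Proc. Amer. Math. Soc. \textbf{147} (2019).

\bibitem[DPR]{DPR} A. D'Andrea, C. Pinzari and S. Rossi, \emph{Polynomial growth of discrete quantum groups, topological dimension of the dual and $*$-regularity of the Fourier algebra}, Ann. Inst. Fourier \textbf{67} (2017).

\bibitem[DW]{DW} L. van den Dries and A. J. Wilkie, \emph{Gromov's theorem on groups of polynomial growth and elementary logic}, J. Algebra \textbf{89} (1984).

\bibitem[EGNO]{EGNO} P. Etingof, S. Gelaki, D. Nikshych and V. Ostrik, \emph{Tensor categories}, Amer. Math. Soc., 2015.

\bibitem[Gri]{Gri} R. Grigorchuk, \emph{On the reduction of GAP Conjecture to certain classes of groups and around}, arXiv:2611.16279.

\bibitem[Gr]{Gr} M. Gromov, \emph{Groups of polynomial growth and expanding maps}, Publ. Math. IH\'ES \textbf{53} (1981).

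\bibitem[Gu]{Gu} Y. Guivarc'h, \emph{Croissance polynomiale et p\'eriodes des fonctions harmoniques}, Bull. Soc. Math. France \textbf{101} (1973).

\bibitem[HI]{HI} F. Hiai and M. Izumi, \emph{Amenability and strong amenability for fusion algebras with applications to subfactor theory}, Internat. J. Math. \textbf{9} (1998).

\bibitem[J]{J} R. I. Jewett, \emph{Spaces with an abstract convolution of measures}, Adv. Math. \textbf{18} (1975).

\bibitem[Si]{Si} J. Siehler, \emph{Near-group categories}, Algebr. Geom. Topol. \textbf{3} (2003).

\bibitem[V]{V} E. Verlinde, \emph{Fusion rules and modular transformations in 2D conformal field theory}, Nuclear Phys. B \textbf{300} (1988).

\bibitem[Zh]{Zh} G. Zhuang, \emph{Properties of pointed and connected Hopf algebras of finite Gelfand--Kirillov dimension}, J. London Math. Soc. (2) \textbf{87} (2013).

\end{thebibliography}

\end{document}
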